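\documentclass[aps,prb,onecolumn,showkeys]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\aav}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Exact High-Field Noise of the Degenerate Drude Conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve for the current noise of a Fermi gas in the Drude model at any field
and temperature, keeping both Pauli exclusion and charge conservation. The
solution rests on a separable scattering kernel whose collision integral is
exactly the relaxation-time term. In this model degeneracy never lowers the
hot-electron noise below its classical value, and the noise survives at zero
temperature. We also obtain the full spectrum for a wire segment of any length.
Its static limit is shot noise, with a Fano factor that goes from the
degeneracy ratio at weak fields to unity at strong fields.
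\end{abstract}

\keywords{hot-electron noise, Pauli exclusion, exact solutions, mesoscopic wires}

\maketitle

The noise of a strongly driven conductor depends on pair correlations that no
fluctuation-dissipation theorem supplies. For nondegenerate carriers, Stanton
and Wilkins solved the Drude model at all fields \cite{sw}. Green and Das
\cite{gd} extended it to metals by mapping the equilibrium fluctuations
adiabatically onto the steady state, and found
\begin{equation}
S_{\rm GD}(\omega)=\frac{4G}{1+\omega^2\tau^2}
\Bigl[k_BT+\frac{\Delta n}{n}\,m\mu^2E^2\Bigr].
\label{gd}
\end{equation}
Here $G$ is the conductance, $\tau$ the collision time, $m$ the effective mass,
$\mu=e\tau/m$ the mobility, $E$ the field, $n$ the density and
$\Delta n=k_BT\,\partial n/\partial\varepsilon_F$. In Eq.~(\ref{gd}) and its
sequels \cite{gd2,gd3} the excess noise of a metal vanishes with $T$.

Boltzmann-Langevin theory \cite{ks,ggk} does predict noise at $T=0$. For
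degenerate electrons with inelastic scattering, however, explicit results have
relied on the diffusion approximation \cite{nag} or on simulation \cite{mc}.
The closest recent calculation, by Zhang, Samajdar and Gopalakrishnan
\cite{zsg}, identifies the energy gained over a mean free path as the noise
scale. It assumes uncorrelated occupancies and neglects charge conservation.
Recent fluctuation-response inequalities \cite{fri} bound the spectrum from
below.

Here we solve the degenerate Drude model with no ansatz for the correlations
and no expansion in $E$. To our knowledge this has not been done before. The
main results are the bulk noise, Eqs.~(\ref{bulk}) and (\ref{Tn}), the
inequality (\ref{ineq}), and the spectrum of a segment of any length,
Eq.~(\ref{Sl}), with its limits (\ref{fano}) and (\ref{bal}).

\section{Formalism}

\subsection{Transport}

Take a parabolic band in $\nu$ dimensions. The label $k$ includes spin, and
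$\av{X}=\Omega^{-1}\sum_kX_k$ in a volume $\Omega$. Double brackets denote the
same sum over $k$ and $k'$. Carriers accelerate along $x$ at the rate
$\alpha=eE/m>0$. We write $v$ for $v_x$, suppress the other components, and put
$u=\alpha\tau=\mu E$. We work at $T>0$, and take any limit $T\to0$ last.

The charge-conserving Drude equation \cite{mermin} is
\begin{equation}
(\partial_t+v\partial_x+\alpha\partial_v)f={\cal C}[f]=-g/\tau,
\qquad g\equiv f-\phi,
\label{bte}
\end{equation}
where $\phi$ is the Fermi function at the bath temperature and the local
density. Its uniform steady state is
\begin{equation}
f(v)=\overline{\phi(v-y)},\qquad
\overline{X}\equiv\int_0^\infty\frac{dy}{u}\,e^{-y/u}X(y),
\label{f}
\end{equation}
so that $\av{vg}=nu$ and $\av{v^2g}=2nu^2$. With $\Delta\phi=\phi(1-\phi)$ we
also have $\av{\Delta\phi}=\Delta n$ and $\av{v^2\Delta\phi}=nk_BT/m$.

To define the noise we need the transitions that lie behind ${\cal C}$. For
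fermions scattered one at a time by a bath,
\begin{equation}
{\cal C}_k=\frac1\Omega\sum_{k'}(J_{k'k}-J_{kk'}),\qquad
J_{kk'}=W_{kk'}f_k(1-f_{k'}).
\label{coll}
\end{equation}
Introduce $a=(1-\phi)f$ and $b=\phi(1-f)$, which at $T=0$ are the excited
electrons and the holes. Since $a-b=g$ and $\av g=0$, they have the same
density $A\equiv\av a=\av b$. Now choose
\begin{equation}
W_{kk'}=\frac{(1-\phi_k)\,\phi_{k'}}{\tau A},\qquad\text{that is,}\qquad
J_{kk'}=\frac{a_kb_{k'}}{\tau A}.
\label{W}
\end{equation}
These rates obey detailed balance,
$W_{kk'}/W_{k'k}=e^{(\varepsilon_k-\varepsilon_{k'})/k_BT}$, and give
${\cal C}=(b-a)/\tau=-g/\tau$. Thus {\em the Drude term is an exact
Pauli-blocked collision integral, arbitrarily far from equilibrium}.

The choice is unique among detailed-balance kernels that, at given density,
depend on $f$ only through a continuous overall factor. To see this, evaluate
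such a kernel at $f=\phi$ and form the symmetric matrix
$P_{kk'}=W_{kk'}\phi_k(1-\phi_{k'})$. For $k'\ne k$,
\[
\Omega\,\frac{\partial{\cal C}_k}{\partial f_{k'}}
=W_{k'k}(1-\phi_k)+W_{kk'}\phi_k=\frac{P_{kk'}}{\Delta\phi_{k'}}.
\]
If ${\cal C}=-g/\tau$ for every $g$ of zero sum, this cannot depend on $k'$.
Symmetry then forces $P_{kk'}\propto\Delta\phi_k\Delta\phi_{k'}$, and hence
$W_{kk'}=w(1-\phi_k)\phi_{k'}$. For this kernel ${\cal C}=-wAg$, which fixes
$w=1/\tau A$.

\subsection{Steady-State Fluctuations}

The bulk fluctuations follow from the many-electron master equation, with no
Langevin hypothesis. Put $N=n\Omega$ electrons in a periodic box. Orbital $j$
has velocity $v_j(t)=v_j(0)+\alpha t$ and occupancy $\eta_j=0$ or $1$. Fix the
chemical potential in $\phi_j(t)$ by $\sum_j\phi_j=N$, and let $\hat a,\hat b$
be $a,b$ with $\eta$ in place of $f$. Then $\av{\hat a}=\av{\hat b}>0$ in every
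configuration. Following Eq.~(\ref{W}), the jump $j\to j'$ has the rate
$\hat a_j\hat b_{j'}/(\tau\Omega\av{\hat a})$.

Orbital $j$ empties at the total rate $\hat a_j/\tau$ and fills at the total
rate $\hat b_j/\tau$. Its expected rate of change is therefore
$-(\eta_j-\phi_j)/\tau$ {\em in every configuration}. For a process started in
the remote past, the ensemble mean $\mathbb E\eta_j$ tends to Eq.~(\ref{f}) as
$\Omega\to\infty$.

Let $X=\sum_j\psi_j(\eta_j-\mathbb E\eta_j)$, with fixed real weights $\psi_j$
of at most polynomial growth in the velocity. The master equation gives,
exactly,
\begin{equation}
\Bigl(\frac{d}{dt}+\frac2\tau\Bigr)\mathbb EX^2=\Omega\,\mathbb E\hat Q,
\qquad
\hat Q=\frac{\aav{\hat a\hat b'(\psi-\psi')^2}}{\tau\av{\hat a}}
\le\frac2\tau\av{\psi^2(\eta+\phi)},
\label{var}
\end{equation}
where a prime marks the second state. The inequality shows that
$\mathbb EX^2=O(\Omega)$. Every average linear in $\eta$ therefore converges in
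mean square to its value at $\eta=f$. Because $A>0$, the quantity $\hat Q$ is a
continuous function of such averages near their limits, and it is dominated by
one of them. Hence $\mathbb E\hat Q$ converges to
\begin{equation}
Q[\psi]\equiv\aav{J\,|\psi-\psi'|^2}
=\frac1\tau\Bigl[\av{|\psi|^2(a+b)}
-\frac2A\,{\rm Re}\,\av{\psi a}\av{\psi^*b}\Bigr],
\label{Q}
\end{equation}
written here so as to allow complex weights later.

Integrating Eq.~(\ref{var}) along the drifting orbitals gives
$\mathbb EX^2/\Omega\to\tau\int_0^\infty ds\,e^{-2s}Q[\psi(v+us)]$. From
$u\partial_vf=\phi-f$ we have $(u\partial_v+2)[f(1-f)]=a+b$, or
\begin{equation}
\int_0^\infty ds\,e^{-2s}(a+b)(v-us)=f(1-f).
\label{id}
\end{equation}
The equal-time covariance, understood as summed against smooth weights, is thus
\begin{equation}
{\rm Cov}(\eta_k,\eta_{k'})=f_k(1-f_k)\,\delta_{kk'}
-\frac1{\Omega A}\int_0^\infty ds\,e^{-2s}
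\bigl[a(v-us)\,b(v'-us)+b(v-us)\,a(v'-us)\bigr].
\label{cov}
\end{equation}

Equation (\ref{cov}) shows what the earlier treatments leave out. The adiabatic
mapping \cite{gd} puts $\overline{\Delta\phi(v-y)}$ on the diagonal. This falls
short of $f(1-f)$, the value required by $\eta^2=\eta$, by the variance of
$\phi(v-y)$ over $y$. Reference \cite{zsg} has the correct diagonal but omits
the second term. Off-diagonal correlations are known to arise away from
equilibrium \cite{ggk}, and here they are explicit.

\subsection{Dynamic Fluctuations}

From now on $I$, $G$ and $S$ are quoted per unit cross-section. A sample of
length $l$ then has $I=enu$ and $G=ne^2\tau/ml$. The spectrum is
$S(\omega)=4\int_0^\infty C(t)\cos\omega t\,dt$, where $C$ is the current
autocovariance.

The bulk current has the weights $\psi_j=v_j$. Their common drift $\alpha t$
drops out of $X$ because $N$ is fixed. The variance of $X$ is then
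$\Omega\tau Q[v]/2$ to leading order, and its conditional mean decays exactly
as $e^{-t/\tau}$. Therefore
\begin{equation}
S(\omega)=\frac{4Gk_BT_n}{1+\omega^2\tau^2},\qquad
k_BT_n=\frac{m\tau}{2n}\,Q[v].
\label{bulk}
\end{equation}

Next take the mesoscopic geometry of Ref.~\cite{gd}, in which the current is
averaged over a segment of length $l$ within an infinite uniform conductor. We
use the Kogan-Shul'man result \cite{ks}: fluctuations obey the linearised
kinetic equation with a source $\xi$, and $\av{\psi\xi}$ is white in space and
time with intensity $\aav{J|\psi-\psi'|^2}$. We also allow a self-consistent
band edge $\varepsilon_0(n)$, with $U=d\varepsilon_0/dn\ge0$. For a mode
$e^{iqx-i\omega t}$,
\begin{equation}
\Bigl(\frac1\tau-i\omega+iqv+\alpha\partial_v\Bigr)\delta f
=\Bigl(\frac p\tau+\frac{iqU}{m}\,\partial_vf\Bigr)\delta n+\xi,
\qquad p\equiv\frac{\Delta\phi}{\Delta n}.
\label{lin}
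\end{equation}

The free-flight function
\begin{equation}
K(v)=\int_0^\infty ds\,e^{\Phi},\qquad
\Phi=-s+i\omega\tau s-iq\tau\bigl(vs+\tfrac12us^2\bigr),
\label{K}
\end{equation}
solves the adjoint equation $(1/\tau-i\omega+iqv-\alpha\partial_v)K=1/\tau$.
Multiplying Eq.~(\ref{lin}) by $\tau K$ and summing over states gives
$\delta n=\tau\av{K\xi}/H$, where
\begin{equation}
H(q,\omega)=1-\av{pK}+\frac{iq\tau U}{m}\av{f\,\partial_vK}.
\label{H}
\end{equation}
By continuity the particle flux is $\omega\,\delta n/q$. Its average over the
segment has the current spectrum
\begin{equation}
S_l(\omega)=2e^2\omega^2\tau^2\int\frac{dq}{2\pi}
\Bigl[\frac{\sin(ql/2)}{ql/2}\Bigr]^2\frac{Q[K]}{q^2|H|^2}.
\label{Sl}
\end{equation}
{\em This reduces the noise to quadratures at every length, field, temperature
and frequency.}

Two facts control the integral. First,
$|K-K'|\le\min(2,|q|\tau|v-v'|)$, so that
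\begin{equation}
\frac{Q[K]}{q^2}\le\min\Bigl(\frac{4A}{\tau q^2},\,\tau^2Q[v]\Bigr),
\qquad
\lim_{q\to0}\frac{Q[K]}{q^2}=\frac{\tau^2Q[v]}{(1+\omega^2\tau^2)^2}.
\label{QK}
\end{equation}
Second, $\av{pK}$ is the characteristic function of the duration $\tau s$ and
length $\tau(vs+us^2/2)$ of a flight, with $s$ exponentially distributed and
$v$ drawn from $p$. That pair has a joint density. Hence $|\av{pK}|<1$ except
at $q=\omega=0$, and $\av{pK}\to0$ at infinity. For $U=0$ it follows that $H$
has no zero with ${\rm Im}\,\omega>0$, and is bounded away from zero outside
any neighbourhood of the origin. For $U>0$ we assume these stability properties
whenever Eq.~(\ref{Sl}) is used.

\section{Consequences}

The noise temperature can be written in terms of two equilibrium overlaps,
\[
c(y)=\av{\phi(v+\tfrac y2)\,\phi(v-\tfrac y2)},\qquad
d(y)=\av{v^2\phi(v+\tfrac y2)\,\phi(v-\tfrac y2)}.
\]
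Shifting $v$ by $y/2$ in the moments of $b$ gives
\[
A=n-\overline c,\qquad
M\equiv-\av{vb}=\tfrac12\overline{yc},\qquad
\av{v^2b}=\frac{nk_BT}{m}+d(0)-\overline d-\tfrac14\overline{y^2c}.
\]
Since $a=b+g$, Eq.~(\ref{Q}) becomes
$\tau Q[v]/2=\av{v^2b}+nu^2+M(nu-M)/A$. Thus
\begin{equation}
k_BT_n=k_BT+m\mu^2E^2+\frac mn\bigl[d(0)-\overline d\,\bigr]
+\frac mn\Bigl[\frac{M(nu-M)}{A}-\frac14\overline{y^2c}\Bigr].
\label{Tn}
\end{equation}
In a dilute gas both brackets are $O(n^2)$, and the classical result \cite{sw}
is recovered.

Neither bracket can be negative. The function $\ln\phi$ is concave in $v$, so
$\phi(v+y/2)\phi(v-y/2)$ is even and log-concave in $y$. Hence $c$ and $d$ do
not increase for $y>0$, which settles the first bracket. For the second,
integration by parts gives
\[
\overline{yc}=u\,\overline{(c+y\,\partial_yc)}\le u\overline c,\qquad
\overline{y^2c}=u\,\overline{(2yc+y^2\partial_yc)}\le4uM.
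\]
The first of these implies $nu-M\ge uA$, and so
$M(nu-M)/A\ge uM\ge\overline{y^2c}/4$. At every density, temperature and field,
and in any dimension,
\begin{equation}
k_BT_n\ \ge\ k_BT+m\mu^2E^2.
\label{ineq}
\end{equation}
{\em At fixed collision time, degeneracy can only enhance the hot-electron
noise of the Drude model.} This reverses the conclusion drawn from
Eq.~(\ref{gd}).

For $\nu=1$ and $T\to0$ the result is elementary. Let $\lambda=v_F\tau$ and
$z=2v_F/\mu E$. Then $f=0$ for $v<-v_F$, and
\begin{equation}
f=1-e^{-(v+v_F)/u}\quad(|v|<v_F),\qquad
f=(1-e^{-z})\,e^{-(v-v_F)/u}\quad(v>v_F).
\label{f0}
\end{equation}
An electron falling into a hole at $v_F-ux$ has the mean-square velocity change
$u^2(x^2+2x+2)$. Thus
$\tau Q[v]=(nu^2/z)\int_0^z dx\,e^{x-z}(x^2+2x+2)$, and
\begin{equation}
k_BT_n=eE\lambda+m\mu^2E^2\,\frac{1-e^{-z}}{z}.
\label{T0}
\end{equation}
Equation (\ref{gd}) gives zero in this case. The diagonal part of
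Eq.~(\ref{cov}) alone gives $m\av{v^2f(1-f)}/n\to eE\lambda/2$ at weak fields,
so {\em half of the noise comes from correlations between different states}.

In any dimension, the metallic regime $k_BT,\,eE\lambda\ll\varepsilon_F$
follows by linearising the band at the Fermi surface, where the density of
states is $N_F=\nu n/mv_F^2$. A shift $y$ changes the energy by
$\epsilon=mv_Fy\cos\vartheta$ at angle $\vartheta$ to the drift. The part of
$\int d\varepsilon\,\phi(\varepsilon)[1-\phi(\varepsilon-\epsilon)]$ even in
$\epsilon$ is $\Theta=(\epsilon/2)\coth(\epsilon/2k_BT)$. Let the bar now
include the angular average. To leading order $A=N_F\overline\Theta$,
$\av{v^2b}=N_Fv_F^2\,\overline{\Theta\cos^2\vartheta}$ and $M=nu/2$, whence
\begin{equation}
k_BT_n=\nu\,\overline{\Theta\cos^2\vartheta}
+\frac{(eE\lambda)^2}{4\nu\,\overline\Theta}.
\label{metal}
\end{equation}
At $T=0$ the ratio $k_BT_n/eE\lambda$ is $1$, $4/(3\pi)+\pi/8$ and $17/24$ for
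$\nu=1,2,3$. For $eE\lambda\ll k_BT$,
\begin{equation}
\frac{T_n}{T}\simeq1+\Bigl[\frac1{2(\nu+2)}+\frac1{4\nu}\Bigr]
\Bigl(\frac{eE\lambda}{k_BT}\Bigr)^2.
\end{equation}
This excess is larger than that of Eq.~(\ref{gd}) by a factor of order
$(\varepsilon_F/k_BT)^2$. It supplies the coefficient for an estimate by
Landauer that is discussed in Ref.~\cite{gd2}.

Three extensions, all within Kogan-Shul'man theory, show that the survival of
noise at $T=0$ does not depend on having a single, constant collision time.

$(a)$ {\em Impurities.} In one dimension, give the kernel (\ref{W}) the time
$\tau_{\rm in}$ and add the elastic flux $f(v)[1-f(-v)]/2\tau_{\rm el}$. Put
$1/\tau=1/\tau_{\rm in}+1/\tau_{\rm el}$ and $r^2=\tau/\tau_{\rm in}$. The
known steady state \cite{sw,gd3} is again an average of $\phi(v-y)$. Now $|y|$
is exponential with mean $u/r$, and $y>0$ with probability $(1+r)/2$. The
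current still relaxes at the single rate $1/\tau$, so the Lorentzian
(\ref{bulk}) holds at all fields, with
\[
k_BT_n=\frac{m\tau}{2n}\Bigl\{Q_{\rm in}[v]
+\frac{2}{\tau_{\rm el}}\av{v^2f(v)[1-f(-v)]}\Bigr\}.
\]
For $T\to0$ and $u/r\ll v_F$ we have $A=nu/2rv_F$ and
$\av{va}=-\av{vb}=rAv_F$. Hence $Q_{\rm in}[v]=2Av_F^2(1+r^2)/\tau_{\rm in}$,
while the elastic average is $Av_F^2(3+r^2)/2$. The sum is
\begin{equation}
k_BT_n=\tfrac14\bigl(3+\tau^2/\tau_{\rm in}^2\bigr)\,
eEv_F\sqrt{\tau\tau_{\rm in}},
\end{equation}
which covers the whole range from clean to diffusive wires.

$(b)$ {\em Fixed rates.} Let $W_{kk'}=w(1-\phi_k)\phi_{k'}$ with $w$ constant,
so that the kernel depends on neither $f$ nor $E$. The steady state is
Eq.~(\ref{f}), with $\tau$ fixed by $\tau wA=1$. At $q=0$ the linearised
collision term gains the piece $-g\,\delta A/\tau A$, where
$\delta A=\av{(1-\phi)\delta f}$. Multiplying the equation by
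\[
\Lambda(v)=\int_0^\infty ds\,e^{-(1-i\omega\tau)s}[1-\phi(v+us)]
\]
and summing gives $\delta A/\tau A=\av{\Lambda\xi}/(A+\av{\Lambda g})$.
Equation (\ref{bulk}) therefore holds with $Q[v]$ replaced by
$Q[v-nu\Lambda/(A+\av{\Lambda g})]$.

The denominator has no zero for ${\rm Im}\,\omega\ge0$. Indeed
$\av{[1-\phi(v+us)]g}=c(us)-\overline{c(us+y)}$ lies in $[0,A)$, because $c$ is
monotonic and
$\phi_1(1-\phi_3)<\phi_1(1-\phi_2)+\phi_2(1-\phi_3)$ for any $\phi_i\in(0,1)$.
For $\nu=1$, $T\to0$, $z\gg1$ and $\omega=0$, $\Lambda$ is $1$ on the electrons
and negligible on the holes. The jump in the weight is then $v_F$ instead of
$2v_F$, and $S(0)=GeE\lambda$ with $G=I/V$ and $V=El$.

$(c)$ {\em Any kernel.} For a stable uniform steady state write
$\av{v\,\delta f}=\av{\chi\xi}$, so that $S=2e^2\aav{J|\chi-\chi'|^2}/l$. Since
$\alpha\partial_vf={\cal C}[f]$, a small field $\delta E$ acts as the source
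$-{\cal C}[f]\,\delta E/E$. The admittance $Y$ then satisfies
$YV=e\aav{J(\chi-\chi')}$, and the Cauchy-Schwarz inequality gives
\[
S(\omega)\ge\frac{2|Y(\omega)|^2V^2}{l\,\aav{J}}.
\]
This is the Boltzmann form of the known response kinetic uncertainty relation
\cite{fri}. It forbids $S\propto T$ whenever the collision rate stays bounded
and $Y$ stays nonzero as $T\to0$. For the state (\ref{f0}) it reads
$k_BT_n\ge eE\lambda/(1-e^{-z})$, which Eq.~(\ref{T0}) attains as $E\to0$.

\subsection{Device Noise}

In a heterojunction channel the confinement energy depends on the density.
Reference \cite{gd} proposes that this reduces the thermal noise by the factor
$\gamma=(1+U\Delta n/k_BT)^{-1}$. Equation (\ref{Sl}) lets us test the proposal
for a uniform channel.

As $l\to\infty$ at fixed $\omega\neq0$, the form factor tends to
$2\pi\delta(q)/l$. Since $H(0,\omega)=-i\omega\tau/(1-i\omega\tau)$,
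Eq.~(\ref{QK}) returns Eq.~(\ref{bulk}) for every $U$. The master equation
agrees, because a shift common to all levels changes no rate. Thus {\em the
self-consistent band edge does not suppress the bulk noise}.

It acts on diffusion instead. Put $\tilde\omega=\omega-qu$ and expand
Eq.~(\ref{H}) about the origin. A flight has mean duration $\tau$. Its length
in the drifting frame, $\tau(vs+us^2/2-us)$, has mean zero and mean square
$2\tau^2(\av{v^2p}+u^2)$. The last term of $H$ is $q^2\tau^2nU/m$ to leading
order. Therefore
\begin{equation}
H=\tau(-i\tilde\omega+Dq^2)+O(\tilde\omega^2,\,q\tilde\omega,\,q^3),\qquad
D=\frac\tau m\Bigl(\frac{nk_BT}{\gamma\,\Delta n}+m\mu^2E^2\Bigr).
\label{D}
\end{equation}
For $U=0$ this gives $S_{\rm GD}(0)=4e^2\Delta n\,D/l$. Equation (\ref{gd}) is
thus an exact formula for the high-field diffusion constant. It equals the
noise in equilibrium and in the classical limit, and otherwise falls below it
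by Eq.~(\ref{ineq}).

\subsection{Mesoscopic Noise}

Now hold $l$ and $E>0$ fixed and let $\omega\to0^+$. Choose $q_0$ so small that
$|H|^2$ is comparable to $\tau^2(\tilde\omega^2+D^2q^4)$ for $|q|<q_0$. By
Eq.~(\ref{QK}), the range $|q|>q_0$ contributes $O(\omega^2)$ to
Eq.~(\ref{Sl}). The part of $|q|<q_0$ with $|\tilde\omega|>\omega/2$
contributes $O(\omega)$. In the remainder put $\tilde\omega=\omega^2\zeta$.
There $q/\omega\ge1/2u$, so a fixed Lorentzian in $\zeta$ dominates the
integrand. Since $q/\omega\to1/u$,
\[
S_l(0^+)=\frac{e^2\tau^2Q[v]}{\pi u}\int\frac{d\zeta}{\zeta^2+D^2/u^4}
=\frac{e^2\tau^2u\,Q[v]}{D}.
\]
Equivalently,
\begin{equation}
S_l(0^+)=2eIF,\qquad
F=\frac{k_BT_n}{nk_BT/(\gamma\,\Delta n)+m\mu^2E^2}.
\label{fano}
\end{equation}
{\em The static noise of the segment is shot noise, and is independent of its
length.} It comes from density fluctuations carried through the segment by the
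drift, a mechanism known from driven lattice gases \cite{ff}. The limits
$l\to\infty$ and $\omega\to0$ do not commute.

At weak fields $F\to\gamma\,\Delta n/n$, so this is where the factor $\gamma$
appears. For $\gamma=1$ it is the drift-diffusion asymptote of Gomila and
Reggiani \cite{gr}. Reference \cite{gd} obtained the same value, $\Delta n/n$,
as a high-field limit. In the conserving model, however, $F\to1$ at high fields
for any degeneracy. The reason is that $A\to n$ and
$uM\le\frac12\int_0^\infty yc\,dy$, so the brackets in Eq.~(\ref{Tn}) stay
bounded. For a 1D wire with $U=0$ and $T\to0$ the whole crossover is
\begin{equation}
F=\frac{2z^2+4(1-e^{-z})}{z\,(z^2+4)}.
\end{equation}

Ballistic noise belongs to a different limit: a short segment, observed faster
than collisions can act. We take $U=0$, let $l\to0$, and then let
$\omega\tau\to\infty$. Define $L=\tau\int_0^\infty ds\,(v+us)e^\Phi$.
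Integrating $\partial_se^\Phi$ over $s$ gives $(1-i\omega\tau)K=1-iqL$, so that
$Q[K]=q^2Q[L]/(1+\omega^2\tau^2)$. Also $H\to1$ uniformly in $q$. By Parseval's
theorem, Eq.~(\ref{Sl}) has the same limit as
\[
2e^2\int\frac{dq}{2\pi}\,Q[L]=2e^2\int dx\,Q[h(x,\cdot)],\qquad
h(x,v)=\sum\pm\,e^{-s+i\omega\tau s}.
\]
The sum runs over the times $\tau s$, at most two, at which a flight launched
from the origin with velocity $v$ passes $x$. The sign is the direction of
passage.

The averages $\av{ha}$ and $\av{hb}$ are oscillatory integrals over $v$, and so
is the interference between the two passages. They vanish in the limit by the
Riemann-Lebesgue lemma. The bound $|h|\le\sum e^{-s}$ allows this limit to be
taken under the $x$ integral. What remains is
$2e^2\av{(a+b)\int_0^\infty ds\,|v+us|\,e^{-2s}}$, and Eq.~(\ref{id}) reduces
it to
\begin{equation}
S_{\rm bal}=2e^2\av{|v|\,f(1-f)}.
\label{bal}
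\end{equation}
In this limit only the diagonal of Eq.~(\ref{cov}) contributes, and the
approximation of Ref.~\cite{zsg} becomes exact.

For a degenerate 1D wire, Eq.~(\ref{bal}) tends to $(4e^2/\pi\hbar)k_BT$ as
$E\to0$, in agreement with Ref.~\cite{gd}. For $T\to0$, integration of
Eq.~(\ref{f0}) gives
\begin{equation}
S_{\rm bal}=2eI\Bigl[\frac{1-e^{-z}}{2}
+\frac2z\,e^{-z/2}\bigl(1-e^{-z/2}\bigr)\Bigr].
\label{bal0}
\end{equation}
The nonperturbative factor $e^{-2v_F/\mu E}$ noted by Green and Das persists,
but the prefactor $k_BT$ does not. The noise tends to $eI$ at weak fields and
to $2eI$ at strong fields.

\section{Summary}

The Drude collision term is generated exactly by a separable, Pauli-blocked
kernel, and this makes its fluctuations solvable at any field. The bulk noise
temperature is never below its classical value. At zero temperature and weak
fields it is of order $eE\lambda/k_B$. For a segment of any length the spectrum
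reduces to quadratures, with closed forms in the static and ballistic limits.

The bulk results were derived from the many-electron master equation. Those at
finite length use Kogan-Shul'man theory, and assume stability when $U>0$. All
are semiclassical, so they omit zero-point noise and interference. The segment
lies within a uniform conductor, and the corresponding problem with real
contacts is not solved here.

\begin{thebibliography}{99}

\bibitem{sw} C. J. Stanton and J. W. Wilkins, Phys. Rev. B {\bf 35}, 9722
(1987); {\bf 36}, 1686 (1987); C. J. Stanton, Ph.D. thesis, Cornell University
(1986).

\bibitem{gd} F. Green and M. P. Das, {\em Nonequilibrium Noise in Metals at
Mesoscopic Scales}, arXiv:cond-mat/9709142.

\bibitem{gd2} F. Green and M. P. Das, arXiv:cond-mat/9809339; J. Phys.:
Condens. Matter {\bf 12}, 5233 (2000).

\bibitem{gd3} F. Green and M. P. Das, arXiv:cond-mat/0106290.

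\bibitem{ks} Sh. M. Kogan and A. Ya. Shul'man, Sov. Phys. JETP {\bf 29}, 467
(1969).

\bibitem{ggk} S. V. Gantsevich, V. L. Gurevich, and R. Katilius, Riv. Nuovo
Cimento {\bf 2}, 1 (1979).

\bibitem{nag} K. E. Nagaev, Phys. Lett. A {\bf 169}, 103 (1992); Phys. Rev. B
{\bf 52}, 4740 (1995); Y. Naveh, D. V. Averin, and K. K. Likharev, Phys. Rev. B
{\bf 58}, 15371 (1998).

\bibitem{mc} P. Tadyszak {\em et al.}, Appl. Phys. Lett. {\bf 69}, 1450 (1996).

\bibitem{zsg} Y. F. Zhang, R. Samajdar, and S. Gopalakrishnan,
arXiv:2404.15398.

\bibitem{fri} A. Dechant, Phys. Rev. Lett. {\bf 136}, 207101 (2026); J. Zheng
and Z. Lu, arXiv:2602.18631; E. Kwon, H.-M. Chun, H. Park, and J. S. Lee,
arXiv:2605.05038.

\bibitem{mermin} N. D. Mermin, Phys. Rev. B {\bf 1}, 2362 (1970).

\bibitem{ff} P. A. Ferrari and L. R. G. Fontes, Ann. Probab. {\bf 22}, 820
(1994).

\bibitem{gr} G. Gomila and L. Reggiani, Phys. Rev. B {\bf 62}, 8068 (2000).

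\end{thebibliography}

\end{document}
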